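\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]

\def \eps{{\epsilon}}
\def \del{{\partial}}
\def \dee{{\mathrm d}}
\def \<{\langle}
\def \>{\rangle}
\def \R{{\mathbb R}}
\def \T{{\mathbb T}}
\def \KK{{\mathcal K}}
\def \loc{{\mathrm{loc}}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Compensated Compactness with Two Entropies]
      {Large-Amplitude Compensated Compactness with Two Entropies
       for Polytropic Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Smooth isentropic flows in one space dimension conserve mass, momentum,
and energy, and they obey Bernoulli's law.  DiPerna proved in 1985 that
the div-curl relations among these four laws force a Young measure to be
a Dirac mass, provided that its support is small.  We show that for the
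pressure law $P=A\rho^\gamma$ the smallness hypothesis can be removed if
and only if $\frac12\leq\gamma\leq2$.  When $1<\gamma\leq2$ the support
may also meet the vacuum.  The reduction follows from an explicit
sum-of-squares identity.  We deduce a compactness theorem and a rigidity
estimate with optimal exponent, and we give an application to inviscid
limits for a heat-conducting ideal gas.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{Int}

The density $\rho$ and velocity $u$ of a one-dimensional isentropic gas
are governed by
\begin{equation}
  \label{Int-1}
  \del_t \rho + \del_x (\rho u) = 0 \,, \qquad
  \del_t (\rho u) + \del_x \big( \rho u^2 + P(\rho) \big) = 0 \,.
\end{equation}
Define the specific energy $e$ and enthalpy $h$ by $e'=P/\rho^2$ and
$h=e+P/\rho$.  Smooth solutions of \eqref{Int-1} satisfy
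$\Div F=\del_tF_0+\del_xF_1=0$ for each of the four currents
\begin{equation}
  \label{Int-2}
\begin{aligned}
  M & = (\rho,\ \rho u) \,, \qquad &
  E & = \big( \tfrac12 \rho u^2 + \rho e,\
              \rho u \, (\tfrac12 u^2 + h) \big) \,,
\\
  N & = (\rho u,\ \rho u^2 + P) \,, \qquad &
  B & = \big( u,\ \tfrac12 u^2 + h \big) \,.
\end{aligned}
\end{equation}
Here $M$ and $N$ give the system itself, while the energy $E$ and the
Bernoulli current $B$ are two entropy pairs.  Suppose that along a bounded
sequence of approximate solutions the four divergences are precompact in
$H^{-1}_\loc$.  By the div-curl lemma of Murat and Tartar
\cite{Murat,Tartar}, the Young measure of the sequence satisfies almost
everywhere the six relations
\begin{equation}
  \label{Int-3}
  \< F \wedge G \> = \< F \> \wedge \< G \> \quad
  \hbox{for $F,G\in\{M,N,E,B\}$} \,,
\end{equation}
where $F\wedge G=F_0G_1-F_1G_0$ and the brackets denote averages.  We ask
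whether \eqref{Int-3} forces the measure to be a Dirac mass.

The classical reductions of Young measures for \eqref{Int-1} use infinite
families of entropies \cite{DiP83a,DiP83b,LPT,LPS,HW}.  Most systems have
no such families.  DiPerna \cite{DiP85} therefore examined what can be
obtained from \eqref{Int-3} alone, working with its Lagrangian form.  For
strictly hyperbolic, genuinely nonlinear pressure laws he proved that a
solution of \eqref{Int-3} is a Dirac mass {\em if its support is
sufficiently small} \cite[Theorem 9.1]{DiP85}.

Later work has concerned the effect of dropping $B$, a question raised by
Kirchheim, M\"uller, and \v{S}ver\'ak \cite[Section 7]{KMS}.  The resulting
differential inclusion contains no $T_4$ or $T_5$ configuration
\cite{LP20,JT}.  Nevertheless, Lorent and Peng showed that the remaining
relations have nontrivial solutions of arbitrarily small support
\cite{LP19}.  They have recently constructed wild energy-conserving
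solutions of arbitrarily small amplitude by convex integration \cite{LP26}.
Thus one entropy is not enough even for small oscillations, while two are
enough for small oscillations.  The case of two entropies and large
oscillations has remained open.  We know of no genuinely nonlinear
hyperbolic pressure law for which DiPerna's smallness hypothesis has been
either removed or shown to be necessary.  (For steady flow the physical
conservation laws give a reduction without smallness up to the sonic speed
\cite{CDSW}, where the equations are degenerate elliptic.)

We settle this question for every polytropic law
\begin{equation}
  \label{Int-4}
  P(\rho) = A \rho^\gamma \,, \qquad A > 0 \,, \quad \gamma > 0 \,.
\end{equation}
Every solution of \eqref{Int-3} with compact support in $\{\rho>0\}$ is a
Dirac mass if and only if
\begin{equation}
  \label{Int-5}
  \tfrac12 \leq \gamma \leq 2 \,.
\end{equation}
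This range contains the isothermal gas, all the physical adiabatic
exponents $1<\gamma\leq\frac53$, and the shallow water equations.  For
$1<\gamma\leq2$ we can also admit vacuum.

Like DiPerna, we center the currents at the mean state.  The new point is
an exact cancellation.  The quadratic and cubic parts of
$M\wedge N+B\wedge M+B\wedge E$ vanish, and for $1\leq\gamma\leq2$ what
remains is nonnegative on the whole state space.  A fourth relation then
absorbs the products of averages into complete squares.

We point out two limits of our results.  Outside the range \eqref{Int-5}
we construct nontrivial solutions of \eqref{Int-3}, but we do not decide
whether they are generated by sequences of approximate solutions.  Also,
our compactness theorems take uniform bounds on the sequence as a
hypothesis.

Section \ref{FCL} records the symmetries of \eqref{Int-3}, one of which
exchanges $\gamma$ with $1/\gamma$.  Section \ref{SOS} derives the
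sum-of-squares identity, and Section \ref{Red} proves the reduction
theorem.  Section \ref{CR} draws consequences for compactness and rigidity.
Section \ref{HC} treats a heat-conducting gas, for which the natural
estimates control these four currents but give no evident control of the
other entropies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Four Conservation Laws}
\label{FCL}

Unless \eqref{Int-4} is specified, $P$ is any function in $C^2(0,\infty)$
with $P'>0$.  Let $\nu$ be a probability measure with compact support in
the half-plane $\{\rho>0\}$.  For the law \eqref{Int-4} with $\gamma>1$
the currents extend continuously to $\rho=0$, and we then allow compact
support in $\{\rho\geq0\}$.  For continuous $\R^2$-valued functions $F$
and $G$ define the defect
\begin{equation*}
  R(F,G) = \< F \wedge G \> - \< F \> \wedge \< G \> \,, \qquad
  \< f \> = \int f \, \dee\nu \,.
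\end{equation*}
We call $\nu$ {\em commuting} if it satisfies \eqref{Int-3}.  The defect
is bilinear and skew, and it vanishes when either argument is constant.
Applying one constant $2{\times}2$ matrix to both arguments multiplies it
by the determinant of that matrix.

\subsection{Normalization}
\label{FCL-Norm}

Let $u=u_o+u'$, and use primes for the currents evaluated at $(\rho,u')$.
The map $(F_0,F_1)\mapsto(F_0,F_1-u_oF_0)$ takes $M$, $N$, $E$, $B$ to
\begin{equation*}
  M' \,, \qquad N' + u_o M' \,, \qquad
  E' + u_o N' + \tfrac12 u_o^2 M' \,, \qquad
  B' + (u_o, -\tfrac12 u_o^2) \,.
\end{equation*}
Hence Galilean shifts preserve the class of commuting measures.  So does
measuring $\rho$, $u$, and $P$ in units $\rho_o$, $c_o$, and $\rho_oc_o^2$.
Whenever $\<\rho\>>0$ we may therefore assume that
\begin{equation}
  \label{FCL-1}
  \< \rho \> = 1 \,, \qquad \< \rho u \> = 0 \,, \qquad P'(1) = 1 \,.
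\end{equation}
The law \eqref{Int-4} then becomes $P=\rho^\gamma/\gamma$.

Introduce the relative quantities
\begin{equation*}
  r = \rho - 1 \,, \qquad Q = P - P(1) \,, \qquad H = h - h(1) \,, \qquad
  \Pi = \int_1^\rho H(s) \, \dee s \,.
\end{equation*}
Because $\rho h'=P'>0$, we have
\begin{equation}
  \label{FCL-2}
  Q = \rho H - \Pi \,, \qquad \Pi > 0 \quad \hbox{for $\rho\neq1$} \,.
\end{equation}
Because $(\rho e)'=h$, subtracting $h(1)M$ from $E$ and constants from all
four currents turns them into
\begin{equation}
  \label{FCL-3}
\begin{aligned}
  M & = (r,\ \rho u) \,, \qquad &
  E & = \big( \tfrac12 \rho u^2 + \Pi,\
              \rho u \, (\tfrac12 u^2 + H) \big) \,,
\\
  N & = (\rho u,\ \rho u^2 + Q) \,, \qquad &
  B & = \big( u,\ \tfrac12 u^2 + H \big) \,.
\end{aligned}
\end{equation}
These vanish at $(\rho,u)=(1,0)$ and have the same commuting measures as
\eqref{Int-2}.  We use the form \eqref{FCL-3} in Sections \ref{SOS} and
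\ref{Red}.

\subsection{Lagrangian Form and Duality}

Set $v=1/\rho$ and $p(v)=P(1/v)$, so that $\dee e=-p\,\dee v$ and
$\dee h=v\,\dee p$.  The currents considered by DiPerna are those of the
$p$-system,
\begin{equation}
  \label{FCL-4}
  (v,\ -u) \,, \qquad (u,\ p) \,, \qquad
  (\tfrac12 u^2 + e,\ p u) \,, \qquad (u v,\ h - \tfrac12 u^2) \,.
\end{equation}
The next lemma is an algebraic counterpart of Wagner's equivalence between
Eulerian and Lagrangian weak solutions \cite{Wagner}.

\begin{Lem}
\label{FCL-Lem-1}
Let $\nu$ have compact support in $\{\rho>0\}$.  Let $\nu^L$ be the law of
$(v,u)$ under the probability measure $\rho\,\nu/\<\rho\>$.  Then $\nu$ is
commuting if and only if $\nu^L$ is commuting for the currents
\eqref{FCL-4}.
\end{Lem}

\noindent{\bf Proof.}
Let $F^1=(1,0)$ and $F^2=(0,1)$, and let $F^3,\dots,F^6$ be the currents
\eqref{Int-2}.  Consider the $6{\times}6$ matrices
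\begin{equation*}
  D_{ij} = \< F^i \wedge F^j \> \,, \qquad
  D'_{ij} = \< F^i \> \wedge \< F^j \> \,.
\end{equation*}
They have the same first two rows and columns, their upper left
$2{\times}2$ block is invertible, and $D'$ has rank two.  A matrix of rank
two with such a block is determined by its first two rows and columns,
because its Schur complement vanishes.  Therefore $\nu$ is commuting if
and only if $D$ has rank two.  The same criterion applies to $\nu^L$.

The map $(F_0,F_1)\mapsto(F_0/\rho,\,F_1-uF_0)$ has determinant $1/\rho$.
It sends $M$ to $(1,0)$ and fixes $(0,1)$, while it sends $(1,0)$, $N$,
$E$, $B$ to the four currents \eqref{FCL-4}.  Hence the matrix associated
with $\nu^L$ is $D/\<\rho\>$ with its indices permuted, and the two ranks
agree. \qed

\begin{Lem}
\label{FCL-Lem-2}
Let $p=Av^{-\gamma}$.  The bijection $(v,u)\mapsto(v^*,u^*)=(p(v),-u)$
carries the commuting measures for \eqref{FCL-4} onto the commuting
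measures for the law $p^*=A^{1/\gamma}(v^*)^{-1/\gamma}$.
\end{Lem}

\noindent{\bf Proof.}
We have $p^*=v$.  Because $\dee h=p^*\dee v^*$, we may take $e^*=-h$, and
then $h^*=e^*+p^*v^*=-e$.  Exchanging the two components of each current
in \eqref{FCL-4} produces
\begin{equation*}
  (u^*,\ p^*) \,, \qquad (v^*,\ -u^*) \,, \qquad
  -(u^* v^*,\ h^* - \tfrac12 u^{*2}) \,, \qquad
  -(\tfrac12 u^{*2} + e^*,\ p^* u^*) \,.
\end{equation*}
Up to order and sign these are the currents of the starred law. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Sum-of-Squares Identity}
\label{SOS}

The pressure law enters our identity through $\Pi$ and the two remainders
\begin{equation}
  \label{SOS-1}
  \Gamma = Q - r \,, \qquad
  \Lambda = r \, (Q - H) - H \, \Pi = r^2 H - (r + H) \, \Pi \,.
\end{equation}
The two expressions for $\Lambda$ agree by \eqref{FCL-2}.

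\subsection{Pointwise Identity}

From \eqref{FCL-2} and \eqref{FCL-3} we compute
\begin{equation}
  \label{SOS-2}
\begin{aligned}
  M \wedge N & = r Q - \rho u^2 \,,
\\
  B \wedge M & = \tfrac12 (\rho + 1) u^2 - r H \,,
\\
  B \wedge N & = u \, \big( \tfrac12 \rho u^2 - \Pi \big) \,,
\\
  B \wedge E & = \big( \tfrac12 u^2 + H \big)
                 \big( \tfrac12 \rho u^2 - \Pi \big)
               = \tfrac14 \rho u^4 + \tfrac12 Q u^2 - H \Pi \,,
\\
  N \wedge E & = Q \, \big( \tfrac12 \rho u^2 - \Pi \big) \,.
\end{aligned}
\end{equation}
Each of these functions changes sign near $(1,0)$.  However, the sum of
the first, second, and fourth is
\begin{equation}
  \label{SOS-3}
  M \wedge N + B \wedge M + B \wedge E
  = \tfrac14 \rho u^4 + \tfrac12 \Gamma u^2 + \Lambda \,.
\end{equation}

\subsection{Averaged Identity}

Positivity in \eqref{SOS-3} does not by itself reduce a commuting measure,
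because the average of the left-hand side is $\<B\>\wedge\<E\>$, which has
no sign.  The following lemma deals with that term.

\begin{Lem}
\label{SOS-Lem-1}
Let $\nu$ satisfy \eqref{FCL-1}, without necessarily being commuting.  Set
\begin{equation*}
  a = \< u \> \,, \qquad K = \< \tfrac12 \rho u^2 \> \,, \qquad
  V = \< \Pi \> \,, \qquad W = \< \Gamma \> \,.
\end{equation*}
Then
\begin{equation}
  \label{SOS-4}
\begin{aligned}
  & R(M,N) + (1 - K - V) \, R(B,M) + R(B,E) - a \, R(B,N)
\\
  & \qquad = \big\< \rho \, (\tfrac12 u^2 - a u - K)^2 \big\>
      + \tfrac12 \big\< \Gamma \, (u - a)^2 \big\> + \< \Lambda \>
\\
  & \qquad \quad \,
      + \big( 1 + \tfrac12 W \big) a^2 + W (K + V) + V^2 \,.
\end{aligned}
\end{equation}
\end{Lem}

\noindent{\bf Proof.}
Set $S=\<\frac12\rho u^3\>$, $b=\<\frac12u^2+H\>$, and
$q=\<\rho u(\frac12u^2+H)\>$.  By \eqref{FCL-1},
\begin{equation*}
  \< M \> = (0,0) \,, \quad \< N \> = (0,\, 2K + W) \,, \quad
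  \< E \> = (K + V,\, q) \,, \quad \< B \> = (a,b) \,.
\end{equation*}
Averaging \eqref{SOS-3} therefore gives
\begin{equation}
  \label{SOS-5}
  R(M,N) + R(B,M) + R(B,E)
  = \big\< \tfrac14 \rho u^4 + \tfrac12 \Gamma u^2 + \Lambda \big\>
    - a q + b \, (K + V) \,.
\end{equation}

We now eliminate $b$ and $q$.  By \eqref{FCL-2} and \eqref{SOS-1} we have
$\rho H=\Pi+\Gamma+r$, while \eqref{FCL-1} gives $\<r\>=0$ and $\<ur\>=-a$.
Hence
\begin{equation*}
\begin{aligned}
  R(B,M) & = K + b - \< \rho H \> = K + b - V - W \,,
\\
  R(B,N) & = S - \< u \Pi \> - a \, (2K + W) \,,
\\
  q & = S + \< u \Pi \> + \< u \Gamma \> - a \,.
\end{aligned}
\end{equation*}
It follows that
\begin{equation*}
\begin{aligned}
  b \, (K + V) & = (K + V) \, R(B,M) + V^2 - K^2 + W (K + V) \,,
\\
  - a q & = a \, R(B,N) - 2 a S - a \< u \Gamma \> + (1 + 2K + W) \, a^2 \,.
\end{aligned}
\end{equation*}
When these are placed into \eqref{SOS-5}, the left-hand side of
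\eqref{SOS-4} is found to equal
\begin{equation*}
\begin{aligned}
  & \Big[ \< \tfrac14 \rho u^4 \> - K^2 - 2 a S + 2 K a^2 \Big]
    + \Big[ \tfrac12 \< \Gamma u^2 \> - a \< u \Gamma \>
            + \tfrac12 W a^2 \Big]
\\
  & \qquad + \< \Lambda \> + \big( 1 + \tfrac12 W \big) a^2
           + W (K + V) + V^2 \,.
\end{aligned}
\end{equation*}
The first bracket is $\<\rho(\frac12u^2-au-K)^2\>$ because $\<\rho\>=1$,
$\<\rho u\>=0$, and $\<\rho u^2\>=2K$.  The second is
$\frac12\<\Gamma(u-a)^2\>$. \qed

\subsection{Polytropic Remainders}

For polytropic laws the signs of $\Gamma$ and $\Lambda$ can be read off
from closed formulas.

\begin{Lem}
\label{SOS-Lem-2}
Let $P=\rho^\gamma/\gamma$ with $\gamma\geq1$.  Write $\alpha=\gamma-1$
and $z=\frac12\log\rho$.  Then
\begin{equation}
  \label{SOS-6}
  \Gamma = \alpha \, \Pi \,, \qquad
  \Lambda = \frac{4 \rho^\gamma}{\gamma}
            \bigg( \sinh^2 z - \frac{\sinh^2 (\alpha z)}{\alpha^2} \bigg) \,,
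\end{equation}
where the last fraction means $z^2$ when $\alpha=0$.  In particular,
$\Gamma\geq0$, and near $\rho=1$ one has $\Gamma=O(r^2)$ and
$\Lambda=O(r^4)$.  If $\gamma\leq2$ then $\Lambda\geq0$.  If $\gamma>2$
then $\Lambda<0$ for every positive $\rho\neq1$.
\end{Lem}

\noindent{\bf Proof.}
Here $\rho H'=\rho^\alpha=1+\alpha H$.  Therefore $(\rho H-r)'=\gamma H$,
so that $\gamma\Pi=\rho H-r$.  This gives $\Gamma=\rho H-\Pi-r=\alpha\Pi$.
It also gives
\begin{equation*}
  \gamma \Lambda = \gamma r^2 H - (r + H)(\rho H - r)
  = r^2 (1 + \alpha H) - \rho H^2 = r^2 \rho^\alpha - \rho H^2 \,.
\end{equation*}
Formula \eqref{SOS-6} follows from $r=2\rho^{1/2}\sinh z$ and
$H=2\rho^{\alpha/2}\sinh(\alpha z)/\alpha$.  The signs follow because
$\sinh(\alpha|z|)/\alpha$ is strictly increasing in $\alpha\geq0$ when
$z\neq0$.  For $\gamma>1$ the nonstrict inequalities extend to $\rho=0$ by
continuity. \qed

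%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction of Young Measures}
\label{Red}

We can now state our main result.

\begin{Thm}
\label{Red-Thm}
Let $P=A\rho^\gamma$ with $A>0$ and $\gamma>0$.
\begin{enumerate}
\item[(i)] If $\frac12\leq\gamma\leq2$ then every commuting measure with
compact support in $\{\rho>0\}$ is a Dirac mass.
\item[(ii)] If $1<\gamma\leq2$ then every commuting measure with compact
support in $\{\rho\geq0\}$ is either a Dirac mass or is supported in
$\{\rho=0\}$.
\item[(iii)] If $\gamma<\frac12$ or $\gamma>2$ then there is a commuting
measure with finite support in $\{\rho>0\}$ that is not a Dirac mass.
\end{enumerate}
Assertions {\rm(i)} and {\rm(iii)} also hold for the Lagrangian currents
\eqref{FCL-4} over $\{v>0\}$.
\end{Thm}

\noindent{\bf Remark.}
Every law $p=Av^{-\gamma}$ satisfies $p'<0$ and $p''>0$.  Assertion (iii)
thus shows that strict hyperbolicity and genuine nonlinearity do not allow
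one to remove the smallness hypothesis from DiPerna's theorem.  The
alternative in (ii) is needed because every measure on $\{\rho=0\}$ is
commuting.

\smallskip
\noindent{\bf Remark.}
Adding constants to $v$ and $p$ replaces the currents \eqref{FCL-4} by
affine combinations of themselves.  Assertions (i) and (iii) therefore
extend to the covolume and stiffened laws $p=A(v-v_o)^{-\gamma}-p_o$ over
$\{v>v_o\}$.

\smallskip

For (iii) we use a separation argument of the kind employed in
\cite{LP19}.  It rests on the following lemma.

\begin{Lem}
\label{Red-Lem}
Let $P=\rho^\gamma/\gamma$ with $\gamma>2$, and set
\begin{equation*}
  \Phi = (\Phi_1,\Phi_2,\Phi_3,\Phi_4)
       = (M \wedge N,\ B \wedge M,\ B \wedge E,\ N \wedge E) \,.
\end{equation*}
If $c\in\R^4$ satisfies $c\cdot\Phi\geq0$ over $\{\rho>0\}$ then $c=0$.
\end{Lem}

\noindent{\bf Proof.}
Let $\rho\to\infty$ along the curves $u=0$ and $\frac12\rho u^2=2\Pi$.  By
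\eqref{SOS-2}, on these curves $\Phi_4=-Q\Pi$ and $\Phi_4=Q\Pi$
respectively, and $Q\Pi$ has exact order $\rho^{2\gamma}$.  On both curves
\begin{equation*}
  \Phi_1 = O(\rho^{\gamma+1}) \,, \qquad \Phi_2 = O(\rho^\gamma) \,, \qquad
  \Phi_3 = O(\rho^{2\gamma-1}) \,.
\end{equation*}
Hence $c_4=0$.

Next expand about $(r,u)=(0,0)$.  The Taylor series of $c\cdot\Phi$ begins
with $(c_1-c_2)(r^2-u^2)$, so $c_1=c_2$.  Then
\begin{equation*}
  c \cdot \Phi = c_1 (\Phi_1 + \Phi_2 + \Phi_3) + (c_3 - c_1) \Phi_3 \,.
\end{equation*}
The first term vanishes to fourth order by \eqref{SOS-3} and
Lemma \ref{SOS-Lem-2}, while $\Phi_3$ begins with the cubic
$\frac12r(u^2-r^2)$.  Hence $c_3=c_1$.

Finally, the sum \eqref{SOS-3} is positive when $\rho=1$ and $u\neq0$.  By
Lemma \ref{SOS-Lem-2} it is negative when $u=0$ and $\rho\neq1$.  Hence
$c_1=0$. \qed

\smallskip
\noindent{\bf Proof of Theorem \ref{Red-Thm}.}
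First let $1\leq\gamma\leq2$, and let $\nu$ be as in (i) or (ii).  If
$\<\rho\>=0$ then $\nu$ is supported in $\{\rho=0\}$.  Otherwise we may
assume \eqref{FCL-1}.  The left-hand side of \eqref{SOS-4} is zero, and by
Lemma \ref{SOS-Lem-2} every term on its right-hand side is nonnegative.
Therefore $V=0$, whereby $\rho=1$ almost surely.  The first line of
\eqref{SOS-2} now gives $\<u^2\>=-R(M,N)=0$.  So $\nu$ is a Dirac mass.

Next let $\gamma>2$, with units chosen so that $P=\rho^\gamma/\gamma$.  By
Lemma \ref{Red-Lem} the convex cone generated by the values of $\Phi$ lies
in no closed half-space, so it is all of $\R^4$.  Write each coordinate
vector and its negative as a positive combination of values of $\Phi$, and
add these eight representations.  We obtain states
$U_j=(\rho_j,u_j)\neq(1,0)$ and numbers $\tau_j^o>0$, for $j=1,\dots,n$,
such that
\begin{equation}
  \label{Red-1}
  \sum_{j=1}^n \tau_j^o \, \Phi(U_j) = 0 \,, \qquad
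  \hbox{the vectors $\Phi(U_j)$ span $\R^4$} \,.
\end{equation}
For $\tau$ near $\tau^o$ and small $\eps>0$ consider the probability
measure
\begin{equation*}
  \nu = \Big( 1 - \eps \sum_j \tau_j \Big) \delta_{(1,0)}
        + \frac{\eps}{2} \sum_j \tau_j
          \big( \delta_{(\rho_j,u_j)} + \delta_{(\rho_j,-u_j)} \big) \,.
\end{equation*}
The currents $M$ and $E$ have first components even in $u$ and second
components odd in $u$.  For $N$ and $B$ the parities are reversed.  Because
$\nu$ is even in $u$, it follows that $R(M,E)=R(B,N)=0$.  The function
$\Phi$ is even in $u$, and all four currents vanish at $(1,0)$.  The other
four defects therefore form the vector
\begin{equation*}
  \eps \, \Big( \sum_j \tau_j \, \Phi(U_j) - \eps \, \Psi(\tau) \Big) \,,
\end{equation*}
where $\Psi:\R^n\to\R^4$ is quadratic and independent of $\eps$.  By
\eqref{Red-1} the expression in parentheses vanishes at
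$(\tau,\eps)=(\tau^o,0)$, and its derivative in $\tau$ is onto there.  The
implicit function theorem provides zeros $\tau(\eps)$ that tend to $\tau^o$
as $\eps\to0$.  For small $\eps>0$ the corresponding $\nu$ is commuting and
is not a Dirac mass.

This proves the Eulerian assertions for $\gamma\geq1$.  The correspondences
of Lemmas \ref{FCL-Lem-1} and \ref{FCL-Lem-2} are bijections that preserve
compactness of the support and the number of its points.  The first
transfers (i) and (iii) between the Eulerian and Lagrangian settings.  The
second transfers them from $\gamma$ to $1/\gamma$. \qed

\smallskip
\noindent{\bf Remark.}
For a general pressure law the same proof gives the reduction whenever
$\Gamma\geq0$ and $\Lambda\geq0$ for each choice of the mean density.
Taylor's formula shows that $\Gamma/r^2$ and $\Lambda/r^4$ depend
continuously on $P$ in the $C^2$ norm.  For $1<\gamma<2$ both quotients are
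positive by \eqref{SOS-6}, their values at $r=0$ being $(\gamma-1)/2$ and
$(2-\gamma)/12$.  So over any compact interval of positive densities,
assertion (i) persists for all laws that are $C^2$ close to such a
polytropic law.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compactness and Rigidity}
\label{CR}

Throughout this section $P=A\rho^\gamma$.  We use the div-curl lemma
\cite{Murat,Tartar} in the following form.  Let $1<q<\infty$ and
$1/q+1/q'=1$.  Suppose that $F_n\rightharpoonup F$ in $L^q_\loc$ and
$G_n\rightharpoonup G$ in $L^{q'}_\loc$ over an open subset of $\R^2$.  If
$\Div F_n$ is precompact in $W^{-1,q}_\loc$ and $\Div G_n$ is precompact in
$W^{-1,q'}_\loc$, then $F_n\wedge G_n\to F\wedge G$ as distributions.

\subsection{Compactness Theorem}

Our first consequence places no restriction on the size of the
oscillations.

\begin{Thm}
\label{CR-Thm-1}
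Let $\frac12\leq\gamma\leq2$ and let $\Omega\subset\R^2$ be open.  Let
$(\rho_n,u_n)$ be bounded in $L^\infty(\Omega)$ with $\rho_n\geq0$.  When
$\gamma\leq1$ assume also that the $\rho_n$ have a common positive lower
bound.  Suppose that $\Div F(\rho_n,u_n)$ is precompact in
$H^{-1}_\loc(\Omega)$ for each $F\in\{M,N,E,B\}$.  Then a subsequence of
$(\rho_n,\rho_nu_n)$ converges almost everywhere.
\end{Thm}

\noindent{\bf Proof.}
Pass to a subsequence that generates a Young measure $\nu_{t,x}$.  By the
div-curl lemma with $q=2$, this measure is commuting for almost every
$(t,x)$.  By Theorem \ref{Red-Thm} the pair $(\rho,\rho u)$ is constant
over its support.  Hence $(\rho_n,\rho_nu_n)$ converges locally in measure,
and a further subsequence converges almost everywhere. \qed

\smallskip
\noindent{\bf Remark.}
The same proof applies to the currents \eqref{FCL-4} for sequences with
values in a compact subset of $\{v>0\}$.

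\subsection{Affine Boundary Values}

A Lipschitz map $\psi$ with values in $\R^4$ is a {\em potential} for
\eqref{FCL-4} if there are functions $v>0$ and $u$ for which the four pairs
$(\del_x\psi_i,-\del_t\psi_i)$ equal the currents \eqref{FCL-4} almost
everywhere.  If the fourth current is omitted then every bounded open set
carries nonaffine potentials with affine boundary values
\cite[Theorem 1.1]{LP26}.  Restoring it excludes them at every amplitude.

\begin{Thm}
\label{CR-Thm-2}
Let $\frac12\leq\gamma\leq2$ and let $\Omega\subset\R^2$ be bounded and
open.  If a potential $\psi:\overline{\Omega}\to\R^4$ for \eqref{FCL-4}
agrees with an affine map on $\del\Omega$, then it agrees with that map in
$\Omega$.
\end{Thm}

\noindent{\bf Proof.}
Because $\psi$ is Lipschitz, $u$, $v$, and $p(v)$ are bounded.  The law of
$(v,u)$ under normalized Lebesgue measure on $\Omega$ therefore has compact
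support in $\{v>0\}$.  The entries and the $2{\times}2$ minors of $D\psi$
are null Lagrangians, so their averages equal their values for the affine
map.  This says that the law of $(v,u)$ is commuting.  By
Theorem \ref{Red-Thm} it is a Dirac mass.  Hence $D\psi$ equals its
average almost everywhere. \qed

\subsection{Rigidity Estimate}

Because \eqref{SOS-4} holds for all measures, it also gives a quantitative
statement.  Let $\T^2=\R^2/{\mathbb Z}^2$.

\begin{Thm}
\label{CR-Thm-3}
Let $1\leq\gamma\leq2$ and let $\KK\subset\{\rho>0\}$ be compact.  There is
a constant $C=C(A,\gamma,\KK)$ such that every measurable
$U=(\rho,u):\T^2\to\KK$, with mean value $\overline{U}$, satisfies
\begin{equation}
  \label{CR-1}
  \big\| U - \overline{U} \big\|_{L^2(\T^2)}^{\,3}
  \leq C \sum_{F\in\{M,N,E,B\}} \big\| \Div F(U) \big\|_{H^{-1}(\T^2)} \,.
\end{equation}
\end{Thm}

\noindent{\bf Proof.}
Let $\sigma=\|U-\overline{U}\|_{L^2}$ and let $d$ denote the sum in
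\eqref{CR-1}.  Let $R_*$ be the largest modulus of the six defects of the
law of $U$.  Below, $C$ depends only on $A$, $\gamma$, and $\KK$.

For two of the currents take the Helmholtz decompositions
\begin{equation*}
  F(U) - \< F \> = \nabla^\perp f + \nabla \tilde f \,, \qquad
  G(U) - \< G \> = \nabla^\perp g + \nabla \tilde g \,.
\end{equation*}
All four fields on the right have $L^2$ norm at most $C\sigma$, while
$\nabla\tilde f$ and $\nabla\tilde g$ also have $L^2$ norm at most $Cd$.
The integral of $\nabla^\perp f\wedge\nabla^\perp g$ vanishes.  Therefore
$R_*\leq C\sigma d$.

The normalization of Section \ref{FCL-Norm} replaces the defects by linear
combinations of them with coefficients bounded by $C$.  Hence \eqref{SOS-4}
and Lemma \ref{SOS-Lem-2} give $V^2\leq CR_*$.  Because $rQ\leq C\Pi$ over
the relevant range of densities, we also have
\begin{equation*}
  2K = \< r Q \> - R(M,N) \leq C V + C R_* \,.
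\end{equation*}
As $R_*\leq C$, it follows that $(K+V)^2\leq CR_*$.  Now $\sigma^2$ is at
most the mean square distance from $U$ to any fixed state, so
$\sigma^2\leq C(K+V)$.  We conclude that $\sigma^4\leq C\sigma d$, which is
\eqref{CR-1}. \qed

\smallskip
\noindent{\bf Remark.}
The exponent $3$ cannot be lowered in general.  Let $U$ depend only on $x$
and take two values on the two halves of the circle.  Choose these values
at distance $\delta$, with a common mass flux $j\neq0$ and a common
momentum flux.  Then $\Div M=\Div N=0$.  The flux of $B$ jumps by
$\int v\,\dee p-\frac12(v_++v_-)(p_+-p_-)=O(\delta^3)$, and the flux of $E$
is $j$ times that of $B$.  Thus $d=O(\delta^3)$, while $\sigma=\delta/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to a Heat-Conducting Ideal Gas}
\label{HC}

\subsection{Inviscid Limits}

Consider an ideal gas with temperature $\theta$ and pressure $p=\theta/v$.
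In Lagrangian coordinates over $(0,T)\times\T$, where $\T=\R/{\mathbb Z}$,
its motion is governed by
\begin{equation}
  \label{HC-1}
\begin{aligned}
  v_t - u_x & = 0 \,,
\\
  u_t + p_x & = \Big( \frac{\eps u_x}{v} \Big)_x \,,
\\
  c \, \theta_t + p \, u_x
  & = \Big( \frac{\kappa \theta_x}{v} \Big)_x + \frac{\eps u_x^2}{v}
      - \lambda_\eps (\theta - 1) \,.
\end{aligned}
\end{equation}
The specific heat $c>0$ and conductivity $\kappa>0$ are fixed, while the
viscosity $\eps\in(0,1]$ tends to zero.  The constant $\lambda_\eps\geq0$
is the rate of heat exchange with a bath at unit temperature.  When
$\lambda_\eps\to\infty$ the formal limit is isothermal gas dynamics.  When
$\lambda_\eps=0$ it is the Euler-Fourier system, whose global theory is the
first of Serre's open problems in \cite{Serre}.

For fixed $\theta$ the first two equations form a viscous $p$-system with
$\gamma=1$, whose entropies in general depend on $\theta$.  Evaluating such
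an entropy at the true temperature produces a term in $\theta_t$, for which
the natural estimates give no $L^1$ bound.  Evaluating it at unit
temperature produces a term in $(\theta-1)v_x$, which those estimates bound
only by $C(\eps\lambda_\eps)^{-1/2}$.  The currents \eqref{FCL-4} escape
this difficulty.  Three of their densities do not contain $\theta$, and the
remaining one is controlled by the laws of thermodynamics.

\begin{Thm}
\label{HC-Thm}
Let $(v_\eps,u_\eps,\theta_\eps)$ be a sequence of smooth solutions of
\eqref{HC-1} over $[0,T]\times\T$ with $\eps\to0$.  Suppose that they take
values in a fixed compact subset of $\{v>0,\ \theta>0\}$ and that
$\eps\,\del_xv_\eps(0,\cdot)$ is bounded in $L^2(\T)$.
\begin{enumerate}
\item[(a)] If $\lambda_\eps\to\infty$, however slowly, then a subsequence
converges almost everywhere to a limit $(v,u,1)$ that satisfies
\begin{equation*}
  v_t - u_x = 0 \,, \qquad u_t + \Big( \frac1v \Big)_x = 0 \,, \qquad
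  \big( \tfrac12 u^2 - \log v \big)_t + \Big( \frac{u}{v} \Big)_x \leq 0 \,.
\end{equation*}
\item[(b)] If $\lambda_\eps=0$ and $\theta_\eps$ converges almost
everywhere, then a subsequence converges almost everywhere to a limit
$(v,u,\theta)$ with $\theta_x\in L^2$ that satisfies
\begin{equation*}
\begin{gathered}
  v_t - u_x = 0 \,, \qquad u_t + p_x = 0 \,, \qquad
  \big( \tfrac12 u^2 + c \theta \big)_t + (p u)_x
  = \Big( \frac{\kappa \theta_x}{v} \Big)_x \,,
\\
  (c \log \theta + \log v)_t
  - \Big( \frac{\kappa \theta_x}{v \theta} \Big)_x
  \geq \frac{\kappa \theta_x^2}{v \theta^2} \,.
\end{gathered}
\end{equation*}
\end{enumerate}
All these relations hold in the sense of distributions.
\end{Thm}

\noindent{\bf Remark.}
Assertion (b) does not solve Serre's problem, because it assumes both the
uniform bounds and the convergence of the temperature.  It shows that
bounded oscillations of density and velocity cannot persist unless the
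temperature oscillates as well.

\subsection{Balance Laws and Estimates}

In this subsection we drop the index $\eps$ from the unknowns and write
$y=\log v$.  For every constant $\vartheta>0$, subtracting $\vartheta$
times the entropy balance from the energy balance gives
\begin{equation}
  \label{HC-2}
\begin{aligned}
  & \Big( \tfrac12 u^2 + c \theta - \vartheta (c \log \theta + y) \Big)_t
    + \big( p u + (\theta - \vartheta) \, g \big)_x
\\
  & \qquad = \Big( \frac{\eps u u_x}{v} \Big)_x
      - \vartheta \, \Big( \frac{\eps u_x^2}{v \theta}
                           + \frac{\kappa \theta_x^2}{v \theta^2} \Big)
      - \lambda_\eps \frac{(\theta - 1)(\theta - \vartheta)}{\theta} \,,
\end{aligned}
\end{equation}
where $g=-\kappa\theta_x/(v\theta)$.  The first two equations of
\eqref{HC-1} give
\begin{equation}
  \label{HC-3}
  (u v)_t - \big( \tfrac12 u^2 + \theta y \big)_x
  = \eps u_{xx} - \eps u_x y_x - (1 + y) \, \theta_x \,.
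\end{equation}

\begin{Lem}
\label{HC-Lem}
Under the hypotheses of Theorem \ref{HC-Thm} there is a constant $C$,
independent of $\eps$, such that
\begin{equation*}
  \int_0^T \!\! \int_\T
      \Big( \eps u_x^2 + \theta_x^2 + \lambda_\eps (\theta - 1)^2
            + \eps y_x^2 \Big) \, \dee x \, \dee t \leq C \,.
\end{equation*}
\end{Lem}

\noindent{\bf Proof.}
The first three terms are bounded by integrating \eqref{HC-2} with
$\vartheta=1$.  For the fourth we follow Kanel' \cite{Kanel}.  Because
$y_t=u_x/v$, the momentum equation reads $(\eps y_x-u)_t=p_x$.  Together
with $p_x=\theta_x/v-py_x$, this yields
\begin{equation*}
  \frac{\dee}{\dee t} \int_\T
      \tfrac12 \big( (\eps y_x - u)^2 - u^2 \big) \, \dee x
  + \eps \int_\T p \, y_x^2 \, \dee x
  = \eps \int_\T \frac{\theta_x y_x + u_x^2}{v} \, \dee x \,.
\end{equation*}
The differentiated integral is uniformly bounded below, and it is uniformly
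bounded above at $t=0$.  Because $p$ has a positive lower bound, the result
follows upon integrating in time and applying Young's inequality to
$\theta_xy_x$. \qed

\subsection{Passage to the Limit}

We can now apply the reduction theorem at each point, with the pressure law
determined by the limiting temperature there.

\smallskip
\noindent{\bf Proof of Theorem \ref{HC-Thm}.}
In case (a) Lemma \ref{HC-Lem} shows that $\theta_\eps\to1$ in $L^2$.  So
in either case we may assume that $\theta_\eps\to\theta$ almost everywhere
and that $(v_\eps,u_\eps)$ generates a Young measure $\nu_{t,x}$.  Define
\begin{equation*}
\begin{gathered}
  F^1 = (v,\, -u) \,, \qquad F^2 = (u,\, \theta/v) \,, \qquad
  F^3 = \big( u v,\, - \tfrac12 u^2 - \theta \log v \big) \,,
\\
  G^\vartheta = \big( \tfrac12 u^2 + c \theta
                      - \vartheta (c \log \theta + \log v),\
                      \theta u / v \big) \,,
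\end{gathered}
\end{equation*}
and let the index $\eps$ denote evaluation along the sequence.  We take
$\vartheta=1$ in case (a) and $\vartheta\in\{1,2\}$ in case (b).

By \eqref{HC-1}--\eqref{HC-3} and Lemma \ref{HC-Lem}, the divergence of
each of the fields
\begin{equation*}
  F^1_\eps \,, \qquad F^2_\eps \,, \qquad F^3_\eps \,, \qquad
  G^\vartheta_\eps + \big( 0,\, (\theta_\eps - \vartheta) \, g_\eps \big)
\end{equation*}
is the sum of a term that tends to zero in $H^{-1}$ and a term that is
bounded in $L^1$.  It is therefore precompact in $W^{-1,3/2}_\loc$.  The
first three fields are bounded in $L^\infty$, so by interpolation their
divergences are precompact in $W^{-1,3}_\loc$.  The last field is bounded
in $L^2$.  The div-curl lemma with $q=3$ thus applies to every pair of
distinct fields.

Let $R$ denote the defect for $\nu_{t,x}$, with the variable $\theta$
frozen at the value $\theta(t,x)$.  Along a further subsequence, $g_\eps$
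and $(F^i_\eps)_0\,g_\eps$ converge weakly in $L^2$ to limits $\bar g$ and
$m^i$.  Because $\theta_\eps$ converges strongly, we obtain almost
everywhere
\begin{equation}
  \label{HC-4}
  R(F^i,F^j) = 0 \,, \qquad
  R(F^i,G^\vartheta)
  + (\theta - \vartheta) \big( m^i - \< F^i_0 \> \, \bar g \big) = 0 \,.
\end{equation}
In case (a) we have $\vartheta=\theta=1$.  In case (b) the second relation
is affine in $\vartheta$ and holds for two values of $\vartheta$, so at
almost every point it holds for all values.  In both cases we may therefore
set $\vartheta=\theta(t,x)$, which removes the heat flux from \eqref{HC-4}.

Up to additive constants, $F^1$, $F^2$, $G^{\theta(t,x)}$, and $F^3$ are
the currents \eqref{FCL-4} for the law $p=\theta(t,x)\,v^{-1}$.
Theorem \ref{Red-Thm} with $\gamma=1$ shows that $\nu_{t,x}$ is a Dirac
mass for almost every $(t,x)$.  Hence a subsequence of $(v_\eps,u_\eps)$
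converges almost everywhere.

It remains to identify the limit.  By Lemma \ref{HC-Lem} the viscous fluxes
tend to zero in $L^2$, and $\del_x\theta_\eps\rightharpoonup\del_x\theta$
in $L^2$.  This gives the mass and momentum equations in both cases, and
the energy equation in case (b).  In case (a) the inequality follows from
\eqref{HC-2} with $\vartheta=1$, because $(\theta_\eps-1)g_\eps\to0$ in
$L^1$.  In case (b) it follows from the entropy balance
\begin{equation*}
  (c \log \theta_\eps + \log v_\eps)_t + (g_\eps)_x
  = \frac{\eps \, (\del_x u_\eps)^2}{v_\eps \theta_\eps}
    + \frac{\kappa \, (\del_x \theta_\eps)^2}{v_\eps \theta_\eps^2}
\end{equation*}
and the weak lower semicontinuity of the $L^2$ norm. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
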